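\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\LL}{\mathscr L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\title{A Short Proof of Log-Concavity on $1$-Convex Domains in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Xia proved that the first Dirichlet eigenfunction $u$ of a smooth $1$-convex
domain in $\CP^2$ satisfies
\[
\nabla^2(-\log u)>\max\Bigl\{\psi(|\nabla\log u|^2),\frac85\Bigr\}g,
\qquad \psi(s)=\frac{s}{\sqrt{1+s}}-\log(1+s).
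\]
We give a short proof of a slightly stronger estimate. The interior argument
comes down to completing two squares and checking one calculus inequality.
The domain is deformed to a ball without using a geometric flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Give $\CP^2$ the Fubini--Study metric $g$ of holomorphic sectional curvature
$4$. Consider a connected domain $\Omega\subset\CP^2$ with smooth nonempty
boundary and a positive solution of
\[
-\Delta u=\lambda_1u\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\]
The log-concavity problem asks when $f:=-\log u$ is convex. Lu conjectured
that convexity of the domain is enough in every $\CP^n$ (see \cite{DSW19}).
Hsu \cite{Hsu26b} has disproved this. Xia \cite{Xia26a} had already shown that
in $\CP^2$ the following stronger condition is enough.

\begin{definition}
Let $\nu$ be the inward unit normal of $\partial\Omega$, and let
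$\II(V,W)=-\langle\nabla_V\nu,W\rangle$. The domain is \emph{$1$-convex} if
$\II\ge g$ on $T\partial\Omega$, and \emph{strictly $1$-convex} if $\II>g$
there.
\end{definition}

Our barrier is the continuous function
\begin{equation}\label{eq:b}
b(r):=\begin{cases}\eta,&0\le r\le5,\\ r-2\log r,&r\ge5,\end{cases}
\qquad\text{where }\ \eta:=5-2\log5=1.78\ldots
\end{equation}

\begin{theorem}\label{thm:main}
If $\Omega\subset\CP^2$ is a smooth connected $1$-convex domain, then
\begin{equation}\label{eq:main}
\nabla^2f\ge b(|\nabla f|)\,g\qquad\text{in }\Omega .
\end{equation}
In particular, with $\psi(s)=s/\sqrt{1+s}-\log(1+s)$,
\begin{equation}\label{eq:xia}
\nabla^2f>\max\Bigl\{\psi(|\nabla f|^2),\frac85\Bigr\}g .
\end{equation}
\end{theorem}

Inequality \eqref{eq:xia} is the main theorem of \cite{Xia26a}. The purpose of
this paper is to prove it more simply. Xia's two applications follow as well,
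with slightly better constants. Both assume the hypotheses of
Theorem~\ref{thm:main}.

\begin{corollary}[Level sets]\label{cor:level}
Each regular level set of $u$ in $\Omega$ has
$\II\ge\frac{\eta}{5}g>\frac{8}{25}g$.
\end{corollary}

\begin{corollary}[Fundamental gap]\label{cor:gap}
The Dirichlet eigenvalues of $\Omega$ satisfy
$\lambda_2-\lambda_1\ge6+2\eta>\frac{46}{5}$.
\end{corollary}

\subsection{A brief history of the problem}
For convex Euclidean domains, log-concavity is a theorem of Brascamp--Lieb
\cite{BL76}. Singer--Wong--Yau--Yau \cite{SWYY85} reproved it by deforming the
domain and applying the maximum principle to the Hessian, and used it to bound
the fundamental gap. The sharp gap bound is due to Andrews--Clutterbuck
\cite{AC11}. Lee--Wang \cite{LW87} carried the deformation method to the
sphere, and Khan--Nguyen--Tuerkoen--Wei \cite{KNTW25} developed it into a
barrier method on general manifolds. In hyperbolic space convexity is not
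enough \cite{Shi89}, but Wei--Xiao \cite{WX26} proved log-concavity for small
horoconvex domains.

In $\CP^n$, Xia's theorem was followed by Hsu's result for symmetric domains
\cite{Hsu26a} and by Cho's estimates in all dimensions \cite{Cho26}. Cho
assumes a larger lower bound on $\II$, so his results do not contain
\eqref{eq:xia}. The counterexamples of Hsu \cite{Hsu26b} and Xia \cite{Xia26b}
show that $\II>0$ alone is not enough when $n\ge2$.

\subsection{Strategy of the proof and organization}
We keep the continuity method of \cite{SWYY85,LW87,KNTW25}. From
\cite{Xia26a} we take the idea of combining a gradient-dependent barrier with
a lower bound for $\lambda_1$. The profile $r-2\log r$ is the asymptotic form
of Xia's $\psi(r^2)$, and the threshold $r=5$ also appears there. No result of
\cite{Xia26a} is used.

Xia treats the two bounds in \eqref{eq:xia} by separate determinant arguments,
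each preceded by a proof that the kernel is one-dimensional. The first needs a
constrained matrix minimization, a reduction to three extreme configurations,
and polynomial inequalities of degree up to $16$. The deformation comes from
Huisken's theorem on mean curvature flow \cite{Hui86} and a rescaling argument
near the extinction time. We make three changes.

\begin{enumerate}
\item The single barrier \eqref{eq:b} gives both bounds at once.

\item We tilt the null vector $X$ of the modified Hessian toward one explicit
vector $W$. Tilting is a known refinement of the tensor maximum principle
\cite{And07}, and Cho \cite{Cho26} used it in place of Xia's determinant,
while keeping the matrix minimization and the three configurations. What is
new here is that, when $W$ is the component of $\nabla f/|\nabla f|$
orthogonal to $X$, the Cauchy--Schwarz inequality gives a bound that is linear
in one sectional curvature. No minimization is then needed.

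\item We smooth the boundary distance by averaging over isometries. This
combines the concavity of that distance \cite{CG72} with smoothing in the
spirit of Greene--Wu \cite{GW79}. The resulting function gives both the bound
$\lambda_1>21$ and a deformation to a ball whose first eigenfunction is an
explicit polynomial.
\end{enumerate}

Section~\ref{sec:prelim} derives the inequality that holds at a contact point,
and Section~\ref{sec:boundary} keeps such points away from the boundary.
Section~\ref{sec:interior} proves the spectral bound and excludes interior
contact. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and the
corollaries in Section~\ref{sec:applications}.

\subsection*{AI disclosure}
This paper was written by Claude, an AI system. Its computations have not been
checked by computer algebra or by a human reader.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curvature identities on $\CP^2$}
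We identify symmetric $2$-tensors with endomorphisms. For a unit vector $X$,
the Jacobi operator $R_XV=R(V,X)X$ is
\begin{equation}\label{eq:jacobi}
R_X=I-X\otimes X+3\,JX\otimes JX .
\end{equation}
Also $1\le\sec\le4$, $\Ric=6g$ and $\nabla R=0$.

Suppose $u>0$ solves $-\Delta u=\lambda u$ on an open set, and write
\[
f=-\log u,\qquad p=\nabla f,\qquad H=\nabla^2f,\qquad \LL=\Delta-2\nabla_p .
\]
Then $\tr H=\lambda+|p|^2$. The Bochner and Ricci identities give
\begin{align}
\tfrac12\LL|p|^2&=|H|^2+6|p|^2,\label{eq:bochner}\\
(\nabla_XH)(X,V)&=(\nabla_VH)(X,X)+\langle R_Xp,V\rangle,\label{eq:ricci}\\
\tfrac12(\LL H)(X,X)&=|HX|^2+6H(X,X)+\langle R_Xp,p\rangle-\tr(R_XH).
\label{eq:LH}
\end{align}
To get \eqref{eq:LH}, start from the standard commutation formula
\[
(\Delta H)(X,X)=\nabla^2(\Delta f)(X,X)+12H(X,X)-2\tr(R_XH).
\]
Substitute $\nabla^2(\Delta f)(X,X)=2|HX|^2+2(\nabla_XH)(X,p)$, and apply
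\eqref{eq:ricci} with $V=p$.

\subsection{The contact inequality}

\begin{lemma}\label{lem:test}
Let $\beta$ be a smooth function such that $A=H-\beta g\ge0$ near a point $x$,
and let $X$ be a unit null vector of $A$ at $x$. Then at $x$, for every
$W\perp X$,
\begin{equation}\label{eq:test}
0\le\beta^2+6\beta+\langle R_Xp,p\rangle-\tr(R_XH)-\tfrac12\LL\beta
-2\langle R_Xp+\nabla\beta,W\rangle+A(W,W).
\end{equation}
\end{lemma}

\begin{proof}
Extend $X$ and $W$ by parallel transport along geodesics from $x$. Along each
such geodesic $A(X,X)$ has a minimum at $x$, so $(\nabla_VA)(X,X)=0$ and
$(\nabla^2_{V,V}A)(X,X)\ge0$ for all $V$. Along the geodesic with initial
velocity $X$ and parameter $t$, the function $A(X-tW,X-tW)$ also has a minimum
at $t=0$. Hence
\[
(\nabla^2_{X,X}A)(X,X)-4(\nabla_XA)(X,W)+2A(W,W)\ge0 .
\]
Adding the second derivatives in three orthonormal directions perpendicular to
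$X$, we get
\[
\tfrac12(\LL A)(X,X)-2(\nabla_XA)(X,W)+A(W,W)\ge0 .
\]
Since $W\perp X$ and $(\nabla_WA)(X,X)=0$, identity \eqref{eq:ricci} gives
$(\nabla_XA)(X,W)=\langle R_Xp+\nabla\beta,W\rangle$. Now use \eqref{eq:LH}
and $HX=\beta X$.
\end{proof}

\section{The modified Hessian near the boundary}\label{sec:boundary}

Define the modified Hessian
\[
K:=\nabla^2f-b(|\nabla f|)\,g .
\]

\begin{lemma}[The barrier]\label{lem:barrier}
For all $r\ge0$ we have $\eta\le b(r)\le r+2$ and
$b(r)>\max\{\psi(r^2),8/5\}$.
\end{lemma}

\begin{proof}
The function $b$ is nondecreasing and $8/5<\eta<2$, so only the comparison
with $\psi$ needs proof. For $r\ge5$, compare term by term:
$r^2/\sqrt{1+r^2}<r$ and $\log(1+r^2)>2\log r$. In the variable
$t=\sqrt{1+s}$ we have $\psi=t-t^{-1}-2\log t$, whose derivative is
$(1-t^{-1})^2\ge0$. So for $r\le5$ we get $\psi(r^2)\le\psi(25)<b(5)=\eta$.
\end{proof}

By a \emph{deformation} we mean a family $\{\Omega_t\}_{0\le t\le1}$ of smooth
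connected domains that is continuous and piecewise smooth in $t$. We use the
standard fact that the normalized first eigenfunction $u_t$, pulled back to a
fixed domain, is continuous in $t$ in the $C^2$ norm up to the boundary. It
follows from the simplicity of $\lambda_1$ and the Schauder estimates. Write
$K_t$ for the modified Hessian of $u_t$.

\begin{lemma}[First contact]\label{lem:first}
Let $\{\Omega_t\}$ be a deformation through strictly $1$-convex domains with
$K_0>0$ in $\Omega_0$. Then either $K_t>0$ in $\Omega_t$ for all $t$, or for
some $t$ the tensor $K_t$ is nonnegative in $\Omega_t$ and has a null vector at
an interior point.
\end{lemma}

\begin{proof}
Let $\mathcal Z$ be the set of triples $(t,x,X)$ with $x\in\Omega_t$, $X$ a
unit vector at $x$, and $K_t(X,X)\le0$. Since $b(r)\le r+2$, on $\mathcal Z$
we have
\[
0\le\frac{du_t(X)^2}{u_t}\le\nabla^2u_t(X,X)+|\nabla u_t|+2u_t .
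\]
Suppose a sequence in $\mathcal Z$ converges to $(t,x,X)$ with
$x\in\partial\Omega_t$. The right side stays bounded, so $du_t(X)=0$ in the
limit. By Hopf's lemma $\nabla u_t(x)\ne0$, so $X$ is tangent to
$\partial\Omega_t$. The limiting inequality is then
\[
0\le\nabla^2u_t(X,X)+|\nabla u_t|=|\nabla u_t|\,\bigl(1-\II(X,X)\bigr),
\]
which contradicts strict $1$-convexity. Thus $\mathcal Z$ is compact. If it is
nonempty, take a triple in it with least $t$. Then $t>0$, and $K_t\ge0$ by
continuity.
\end{proof}

\section{The interior contact calculation}\label{sec:interior}

\subsection{A concave function and a spectral bound}

\begin{lemma}[Smoothing]\label{lem:smooth}
Let $\Omega$ be $1$-convex and $C\subset\Omega$ compact. There are a connected
open set $D$ with $C\subset D\Subset\Omega$, a constant $c>1/\sqrt2$, and a
smooth function $v$ with $v>c$ in $D$ and $v=c$ on $\partial D$, such that
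\begin{equation}\label{eq:v}
\nabla^2v\le-vg,\qquad |\nabla v|^2+v^2\le1\qquad\text{on }\overline D .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho$ be the distance to $\CP^2\setminus\Omega$, and put
$v_0=\cos(\frac\pi4-\rho)$. We claim that $\rho<\frac\pi4$ and that, for every
unit speed geodesic $\gamma$ in $\Omega$, the function $h=v_0\circ\gamma$
satisfies
\begin{equation}\label{eq:h}
h''+h\le0\ \text{ as a distribution},\qquad (h')^2+h^2\le1\ \text{ a.e.}
\end{equation}
The second inequality holds because $\rho$ is $1$-Lipschitz. The rest is the
usual Hessian comparison, which we prove in a form valid on the cut locus.

Let $\sigma:[0,\ell]\to\overline\Omega$ be a shortest geodesic from
$\partial\Omega$ to $\gamma(0)$. Let $E$ be a parallel unit normal field along
$\sigma$, and let $j(t)=\sin(\frac\pi4-t)$. Since $\sec\ge1$, $\II\ge g$ and
$j'(0)=-j(0)$, the index form of $jE$ satisfies
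\[
\int_0^\ell\bigl((j')^2-\sec(\sigma',E)j^2\bigr)\,dt-j(0)^2\,\II(E,E)
\le j(\ell)j'(\ell).
\]
The inequality is strict for $E=J\sigma'$. If $\ell\ge\frac\pi4$, applying
this on $[0,\frac\pi4]$ contradicts the minimality of $\sigma$. So
$\ell<\frac\pi4$.

Choose $E$ so that $\gamma'(0)=\cos\theta\,\sigma'(\ell)+\sin\theta\,E(\ell)$.
Vary $\sigma$ through curves from $\partial\Omega$ to $\gamma(\tau)$, with
normal variation field $\sin\theta\,jE/j(\ell)$. Their lengths
$L(\tau)\ge\rho(\gamma(\tau))$ satisfy
\[
L(0)=\ell,\qquad L'(0)=\cos\theta,\qquad
L''(0)\le-\sin^2\theta\,\cot(\tfrac\pi4-\ell).
\]
Hence $\tilde h=\cos(\frac\pi4-L)$ touches $h$ from above at $0$, and
$\tilde h''(0)+\tilde h(0)\le0$. Such a support function exists at every point
of $\gamma$, which proves \eqref{eq:h}.

Now let $\chi$ be a smooth probability density on $SU(3)$, supported on
isometries that move every point by less than $\varepsilon$. Set
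\[
v(x)=\int_{SU(3)}v_0(Ux)\,\chi(U)\,dU .
\]
This is smooth because $SU(3)$ acts transitively, and $|v-v_0|\le\varepsilon$.
Isometries preserve geodesics, and both inequalities in \eqref{eq:h} are
preserved by averaging. So \eqref{eq:v} holds on $\{\rho>\varepsilon\}$.

Enlarge $C$ to be connected, and fix $c$ with $1/\sqrt2<c<\min_Cv_0$. For small
$\varepsilon$ we have $C\subset\{v>c\}$ and
$\{v\ge c\}\subset\{\rho>\varepsilon\}$. Take $D$ to be the component of
$\{v>c\}$ that contains $C$.
\end{proof}

\begin{lemma}[Spectral bound]\label{lem:spectral}
With $D$ as in Lemma~\ref{lem:smooth}, every smooth domain $D'\subset D$ has
$\lambda_1(D')>21$.
\end{lemma}

\begin{proof}
We use Barta's argument \cite{Bar37}. The function $\phi=v^4-\frac14$ is
positive on $\overline D$, and \eqref{eq:v} gives
\[
-\Delta\phi\ge16v^4-12v^2(1-v^2)
=21\phi+7\bigl(v^2-\tfrac67\bigr)^2+\tfrac3{28}>21\phi .
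\]
If $u>0$ is the first eigenfunction of $D'$, Green's formula yields
$\lambda_1(D')\int u\phi\ge-\int u\Delta\phi>21\int u\phi$.
\end{proof}

\subsection{Excluding an interior contact}

\begin{proposition}\label{prop:interior}
Let $u>0$ solve $-\Delta u=\lambda u$ on an open subset of $\CP^2$, with
$\lambda\ge21$. If $K\ge0$ on this set, then $K>0$.
\end{proposition}

\begin{proof}
Suppose $K$ has a unit null vector $X$ at a point $x$. Write $r=|p|$ and
$b=b(r)$ for the values at $x$, and let $S=\lambda+r^2-b$ be the trace of $H$
on $X^\perp$. By \eqref{eq:jacobi},
\begin{equation}\label{eq:trace}
\tr(R_XH)=S+3H(JX,JX)=\lambda+r^2+2b+3K(JX,JX).
\end{equation}

\smallskip\noindent\emph{Case 1: $r\le5$.}
The barrier is at least $\eta$ everywhere, so Lemma~\ref{lem:test} applies with
$\beta\equiv\eta$. Put $q=\langle p,JX\rangle$ and $W=\frac q3JX$. Then
$\langle R_Xp,p\rangle\le r^2+3q^2$ and $\langle R_Xp,W\rangle=\frac43q^2$.
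Since $q^2\le25$ and $\eta<2$, \eqref{eq:test} and \eqref{eq:trace} give the
contradiction
\[
0\le\eta^2+4\eta-\lambda+\frac{q^2}3-\Bigl(3-\frac{q^2}9\Bigr)K(JX,JX)
<12-21+\frac{25}3<0 .
\]

\smallskip\noindent\emph{Case 2: $r>5$.}
Apply Lemma~\ref{lem:test} with $\beta=|p|-2\log|p|$. Put $n=p/r$. We have
$b'=1-2/r$ and $b''=2/r^2$, so the chain rule and \eqref{eq:bochner} give
\[
\nabla\beta=\Bigl(1-\frac2r\Bigr)Hn,\qquad
\tfrac12\LL\beta=\frac{|Hn|^2}{r^2}+\frac{r-2}{2r^2}\bigl(|H|^2-|Hn|^2\bigr)+3(r-2).
\]
Write $n=\cos\theta\,X+\sin\theta\,N$ with $N\perp X$ a unit vector, and choose
\[
W=\sin\theta\,N .
\]
Since $HX=bX$ and $R_XX=0$, no term of \eqref{eq:test} contains the product
$\sin\theta\cos\theta$. For example,
$|Hn|^2=b^2\cos^2\theta+|HN|^2\sin^2\theta$. So \eqref{eq:test} reads
\begin{equation}\label{eq:split}
0\le E_0\cos^2\theta+E_1\sin^2\theta,
\end{equation}
where $E_0$ and $E_1$ are the values of its right side at $\theta=0$ and
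$\theta=\pi/2$, with $H$, $r$ and $N$ held fixed. We show that both are
negative. For $E_0$, drop the nonpositive term $-\frac12\LL\beta$ and use
\eqref{eq:trace} and $0<b<r-2$:
\[
E_0\le b^2+4b-r^2-\lambda<0 .
\]

For $E_1$, put $k=\sec(X,N)\in[1,4]$ and $M=(|H|^2-|HN|^2)^{1/2}$, and write
$H_{NN}=H(N,N)$, and so on. Then
\begin{equation}\label{eq:E1}
\begin{aligned}
E_1={}&b^2+5b+k(r^2-2r)-3(r-2)+\Bigl[\frac4rH_{NN}-\frac{|HN|^2}{r^2}\Bigr]\\
&-\bigl[\tr(R_XH)+H_{NN}\bigr]-\frac{r-2}{2r^2}M^2 .
\end{aligned}
\end{equation}
The first bracket is at most $4-(H_{NN}/r-2)^2\le4$.

For the second bracket, take an orthonormal basis $N,Y,Z$ of $X^\perp$ with
$JX=\alpha_1N+\alpha_2Y$. Then $3\alpha_1^2=k-1$ and $3\alpha_2^2=4-k$. Using
\eqref{eq:trace} and $H_{NN}=S-H_{YY}-H_{ZZ}$, we find
\[
\tr(R_XH)+H_{NN}=(k+1)S+6\alpha_1\alpha_2H_{NY}+(4-2k)H_{YY}-kH_{ZZ}.
\]
The squares of the last three coefficients add up to
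\[
4(k-1)(4-k)+(4-2k)^2+k^2=k^2+4k\le8k,
\]
and $H_{NY}^2+H_{YY}^2+H_{ZZ}^2\le|HY|^2+|HZ|^2\le M^2$. By Cauchy--Schwarz,
the second line of \eqref{eq:E1} is therefore at most
\[
-(k+1)S+\sqrt{8k}\,M-\frac{r-2}{2r^2}M^2\le-(k+1)S+\frac{4kr^2}{r-2}.
\]
Substituting $S=\lambda+r^2-b$ gives a bound that is linear in $k$:
\[
E_1\le b^2+6b-r^2-3r+10-\lambda+k\Bigl(b-2r-\lambda+\frac{4r^2}{r-2}\Bigr).
\]
Now $\lambda\ge21$ and
$\frac{4r^2}{r-2}=4r+8+\frac{16}{r-2}\le4r+\frac{40}3$. So the last
parenthesis is at most the positive number $b+2r-\frac{23}3$. As $k\le4$,
\[
E_1\le G(r)-\frac{200}3,\qquad G(r):=(b+5)^2-r^2+5r .
\]

It remains to bound $G$ on $[5,\infty)$. With $z=2\log r-5$ we have
$b+5=r-z$, so
\[
G=r(15-4\log r)+z^2,\qquad G'=1-2z\Bigl(1-\frac2r\Bigr).
\]
Thus $G$ increases where $z\le0$ and decreases where $z\ge1$, and its maximum
is attained where $0\le z\le1$. The maximum of $r(15-4\log r)$ is
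$4e^{11/4}<64$. Hence $G<65<\frac{200}3$ and $E_1<0$. This contradicts
\eqref{eq:split}.
\end{proof}

\section{Proof of the Hessian estimate}\label{sec:proof}

Consider smooth functions $w$ that satisfy
\begin{equation}\label{eq:cone}
\nabla^2w>|\nabla w|\,g .
\end{equation}
This condition is preserved by convex combinations. A regular sublevel set of
such a function is strictly $1$-convex, because $\II=\nabla^2w/|\nabla w|$ on
its boundary.

Fix $o\in\CP^2$ and let $y=\sin^2d(o,\cdot)$. Then $|\nabla y|^2=4y(1-y)$, and
$\nabla^2y$ has eigenvalues $2-4y$ and $2-2y$, each of multiplicity two. In
particular,
\begin{equation}\label{eq:y}
\nabla^2y\ge\tfrac85g\ge(|\nabla y|+1)\,g\qquad\text{where }y\le\tfrac1{10}.
\end{equation}

\begin{lemma}[Starting balls]\label{lem:ball}
There are arbitrarily small $y_1>0$ such that the first eigenfunction of the
ball $\{y<y_1\}$ has $K>0$.
\end{lemma}

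\begin{proof}
On functions of $y$, the Laplacian is the Jacobi differential operator
$4y(1-y)\partial_y^2+(8-12y)\partial_y$. For each $m\ge1$ it has a polynomial
eigenfunction $P$ of degree $m$, with $-\Delta P=4m(m+2)P$. These polynomials
are orthogonal for the weight $y\,dy$ on $[0,1]$, so their zeros are simple
and lie in $(0,1)$ \cite[Chapters III and IV]{Sze75}. Thus we may write
\[
P=\prod_{i=1}^m\Bigl(1-\frac y{y_i}\Bigr),\qquad 0<y_1<\dots<y_m<1 .
\]
The equation at $y=0$ gives $\sum_i1/y_i=m(m+2)/2$, so $y_1\le2/(m+2)$. Take
any $m\ge18$, so that $y_1\le\frac1{10}$.

The function $P(y)$ is positive on $\{y<y_1\}$ and vanishes on its boundary,
so it is the first eigenfunction there. Hence $f=F(y)$ with
$F'=\sum_i(y_i-y)^{-1}\ge10$ and $F''>0$. By \eqref{eq:y} and
Lemma~\ref{lem:barrier},
\[
\nabla^2f\ge F'\,\nabla^2y\ge(|\nabla f|+10)\,g>b(|\nabla f|)\,g .\qedhere
\]
\end{proof}

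\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$, $c$ and $v$ be as in Lemma~\ref{lem:smooth}. We first show that the
first eigenfunction of $D$ has $K>0$.

Since $v^2>\frac12$ on $\overline D$, \eqref{eq:v} gives $|\nabla v|<v$, so
$-v$ satisfies \eqref{eq:cone}. In particular, each critical point of $v$ is a
nondegenerate local maximum. None lies on $\partial D$, where $v$ is smallest,
so $D$ is smooth. The basins of these maxima under the gradient flow are open
and partition the connected set $D$. Hence $v$ has exactly one critical point
$o$ in $D$.

Center $y$ at $o$, and fix a ball $B=\{y<\delta\}\Subset D$ with
$\delta\le\frac1{10}$. Choose $y_1<\delta$ as in Lemma~\ref{lem:ball}. Choose
$c_1<v(o)$ so close to $v(o)$ that $D\cap\{v\ge c_1\}\subset B$. On
$\overline B$ set
\[
w_t=(1-t)(y-y_1)+t(c_1-v),\qquad 0\le t\le1 .
\]
Each $w_t$ satisfies \eqref{eq:cone}, is negative at $o$, and is positive on
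$\partial B$. It is critical at $o$ and strictly convex along radial geodesics,
so it has no other critical point. The sets $\{w_t<0\}$ therefore deform the
ball $\{y<y_1\}$ into $D\cap\{v>c_1\}$. Lowering the level from $c_1$ to $c$
continues the deformation to $D$.

Every domain in this deformation is strictly $1$-convex. Each lies in $D$, and
so has $\lambda_1>21$ by Lemma~\ref{lem:spectral}.
Proposition~\ref{prop:interior} excludes the second alternative of
Lemma~\ref{lem:first}. Thus $K>0$ for the first eigenfunction of $D$.

Finally, let the compact set $C$ of Lemma~\ref{lem:smooth} run through an
exhaustion of $\Omega$, and call the resulting domains $D_j$. The Rayleigh
quotient shows that $\lambda_1(D_j)\to\lambda_1(\Omega)$. By Rellich's theorem,
the simplicity of $\lambda_1(\Omega)$ and interior estimates, the normalized
first eigenfunctions of $D_j$ converge in $C^2_{\mathrm{loc}}(\Omega)$ to that
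of $\Omega$. This proves \eqref{eq:main}, and \eqref{eq:xia} follows from
Lemma~\ref{lem:barrier}.
\end{proof}

\section{Applications}\label{sec:applications}

Both deductions follow \cite{Xia26a}. The second uses the ground-state
transform of \cite{SWYY85}.

\begin{proof}[Proof of Corollary~\ref{cor:level}]
On a regular level set, $\II=\nabla^2f/r\ge(b(r)/r)\,g$ with $r=|\nabla f|$.
The function $b(r)/r$ decreases on $(0,5]$ and increases on $[5,\infty)$, so
its minimum is $\eta/5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
Let $u_2$ be a second eigenfunction. The quotient $w=u_2/u$ is nonconstant and
smooth on $\overline\Omega$, and $\LL w=-(\lambda_2-\lambda_1)w$. Bochner's
formula and \eqref{eq:main} give
\[
\tfrac12\LL|\nabla w|^2\ge\bigl(6+2\eta-(\lambda_2-\lambda_1)\bigr)|\nabla w|^2 .
\]
Multiply by $u^2$ and integrate. The left side integrates to zero, since
$u^2\LL\varphi=\operatorname{div}(u^2\nabla\varphi)$ and $u=0$ on
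$\partial\Omega$.
\end{proof}

\end{document}
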